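\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title[Automorphisms of the Douady space]{Automorphisms of the Douady space of points on a surface: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kS}{\mathfrak{S}}

\begin{document}

\begin{abstract}
We give short proofs of Boissi\`ere's theorems that a compact complex surface and its Douady spaces of points have automorphism groups of the same dimension, and that these groups coincide for a generic K3 surface. We work with configurations of distinct points and use the extension theorems of Hartogs and Remmert--Stein.
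\end{abstract}

\maketitle

\section*{Introduction}

Each automorphism of a connected compact complex surface $S$ acts on the Douady space $S^{[n]}$ of $n$ points on $S$, and one wants to know how much of $\Aut(S^{[n]})$ arises in this way. The question is of particular interest for K3 surfaces, whose Douady spaces are basic examples of holomorphic symplectic manifolds. The two main results of Boissi\`ere \cite{Boissiere} state that, for all $n\geq 1$:
\begin{itemize}
\item $\dim\Aut(S^{[n]})=\dim\Aut(S)$, with no further assumption on $S$;
\item $\Aut(S^{[n]})\cong\Aut(S)$ when $\pi_1(S)$, $\Pic(S)$ and $H^0(S,T_S)$ are trivial, as they are for a generic K3 surface.
\end{itemize}
We prove both in this generality (Corollary~\ref{cor:dimension} and Proposition~\ref{prop:K3}).

Boissi\`ere deduces the first result by Serre duality from a generating series for twisted Hodge numbers. His computation follows G\"ottsche \cite{Goettsche}, and needs the canonical bundle of $S^{[n]}$ and Steenbrink's theorem on extending forms to resolutions of quotient singularities. Belmans, Fu and Krug \cite[Corollary~5.1]{BFK} give another proof for projective surfaces, using Hochschild cohomology and the derived McKay correspondence, and Fu \cite{Fu} extends the first approach by means of Hodge modules. Our observation is that no extension theorem across the exceptional divisor is needed. Hartogs' theorem shows that, away from this divisor, a vector field on $S^{[n]}$ comes from a vector field on $S$, and the flow of the latter already acts on all of $S^{[n]}$. The passage to invariant sections on $S^n$ is standard. It occurs in \cite{Goettsche,Boissiere} and in Fantechi's work on deformations \cite{Fantechi}, and Biswas, Dhillon and Hurtubise \cite{BDH} pull back vector fields in the same way for Quot schemes of curves.

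The proof of the second result in \cite{Boissiere} builds on Beauville \cite[\S5]{Beauville}. It uses the Picard group of $S^{[n]}$, a lemma of Beauville on meromorphic self-maps of $S$, and a study of equivariance under the symmetric group. A later proof by Boissi\`ere and Sarti \cite{BS} uses K\"ahler cones and the global Torelli theorem. We keep Beauville's plan, which is to lift the automorphism to the space of ordered configurations and to split the lift as a product. For projective surfaces such a splitting can be obtained from ample line bundles (Oguiso \cite{Oguiso}; see also \cite[\S3]{BOR}). Here it follows from the identity $\omega\wedge\omega=0$ for a holomorphic $2$-form on a surface, and none of the tools just listed is used.

\section{The Douady space of points on a surface}

\subsection{Notation and definitions}

Throughout, $S$ is a connected compact complex manifold of dimension $2$, not necessarily algebraic or K\"ahler. Bundles, sections, forms and vector fields are holomorphic. Since $S^{[1]}=S$, we may assume $n\geq 2$ in all proofs. Write $p_i\colon S^n\to S$ for the projections, $\Delta\subset S^n$ for the set of $n$-tuples having two equal coordinates, and
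$$
U:=S^n\setminus\Delta .
$$
A \emph{slice} of $S^n$ is a copy of $S$ obtained by fixing all coordinates but one.

We need only the following basic facts about the Douady space \cite{Douady,Fogarty,dCM}.
\begin{itemize}
\item $S^{[n]}$ is a connected compact complex manifold of dimension $2n$. Holomorphic maps $B\to S^{[n]}$ correspond to flat families over $B$ of subspaces of $S$ of length $n$.
\item The non-reduced subspaces form a hypersurface $E\subset S^{[n]}$. (It is the zero set of the discriminant of the trace form on the algebras $\cO_\xi$, $\xi\in S^{[n]}$.)
\item The map
$$
q\colon U\to S^{[n]}\setminus E,\qquad (x_1,\ldots,x_n)\mapsto\{x_1,\ldots,x_n\},
$$
is a holomorphic unramified Galois covering with group $\kS_n$.
\end{itemize}
As $S^{[n]}\setminus E$ is dense, a vector field $\theta$ on $S^{[n]}$ is determined by its pull-back $q^*\theta$, and an automorphism $f$ of $S^{[n]}$ is determined by $f\circ q$.

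\subsection{Natural automorphisms}

For $g\in\Aut(S)$, let $g^{[n]}$ be the automorphism $\xi\mapsto g(\xi)$ of $S^{[n]}$. Following \cite{Boissiere}, we call such automorphisms \emph{natural}. The homomorphism $g\mapsto g^{[n]}$ is injective: if $g(x)\neq x$, then $g^{[n]}$ moves any set of $n$ points containing $x$ but not $g(x)$.

A vector field $v$ on the compact manifold $S$ has a flow $(g_t)_{t\in\IC}$. The subspaces $g_t(\xi)$ form a flat family over $\IC\times S^{[n]}$, namely the image of the pulled-back universal family under the automorphism $(x,t,\xi)\mapsto(g_t(x),t,\xi)$ of $S\times\IC\times S^{[n]}$. Hence $(t,\xi)\mapsto g_t^{[n]}(\xi)$ is holomorphic, and $(g_t^{[n]})_{t\in\IC}$ is the flow of a vector field $v^{[n]}$ on $S^{[n]}$. Differentiating $g_t^{[n]}\circ q=q\circ(g_t\times\cdots\times g_t)$ at $t=0$ gives
\begin{equation}\label{eq:field}
(q^*v^{[n]})(x_1,\ldots,x_n)=\bigl(v(x_1),\ldots,v(x_n)\bigr).
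\end{equation}

\section{The automorphism group of the Douady space}

\subsection{Background on automorphism groups and extension theorems}

We use three classical theorems about a complex manifold $X$.
\begin{itemize}
\item (Bochner--Montgomery \cite{BM}.) If $X$ is compact, $\Aut(X)$ is a complex Lie group with Lie algebra $H^0(X,T_X)$, the exponential map being the flow at time~$1$.
\item (Hartogs, or the second Riemann extension theorem \cite[Chapter~7]{GR}.) If $A\subset X$ is analytic of codimension at least $2$, any section over $X\setminus A$ of a vector bundle on $X$ extends to $X$.
\item (Remmert--Stein \cite[Chapter~9]{GR}.) For such an $A$, the closure of a hypersurface of $X\setminus A$ is a hypersurface of $X$.
\end{itemize}
Here a hypersurface is a closed analytic subset of pure codimension $1$. The last two theorems apply to $\Delta\subset S^n$, which has codimension $2$. The third is needed only in \S\ref{ss:K3}.

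\subsection{Dimension of the automorphism group}

\begin{lemma}\label{lem:sections}
If $V$ is a vector bundle on $S$, every section of $p_i^*V$ over $U$ is the pull-back of a section of $V$.
\end{lemma}

\begin{proof}
By Hartogs' theorem the section extends to a section $s$ over $S^n$. On the compact connected manifold $p_i^{-1}(x)\cong S^{n-1}$, it is a holomorphic map to the vector space $V_x$, hence a constant. So $s$ is the pull-back of $x\mapsto s(x,\ldots,x)$.
\end{proof}

\begin{proposition}\label{prop:fields}
The map $H^0(S,T_S)\to H^0(S^{[n]},T_{S^{[n]}})$, $v\mapsto v^{[n]}$, is an isomorphism.
\end{proposition}

\begin{proof}
It is linear and injective by \eqref{eq:field}. Let $\theta$ be a vector field on $S^{[n]}$. Since $T_U=\bigoplus_i p_i^*T_S$, Lemma~\ref{lem:sections} gives vector fields $v_1,\ldots,v_n$ on $S$ such that
$$
(q^*\theta)(x_1,\ldots,x_n)=\bigl(v_1(x_1),\ldots,v_n(x_n)\bigr).
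$$
The field $q^*\theta$ is invariant under each transposition $(i\,j)$, so all the $v_i$ are equal to one field $v$. Then $q^*\theta=q^*v^{[n]}$ by \eqref{eq:field}, and therefore $\theta=v^{[n]}$.
\end{proof}

\begin{corollary}\label{cor:dimension}
For every $S$ and every $n\geq 1$, one has $\dim\Aut(S^{[n]})=\dim\Aut(S)$. Moreover, $g\mapsto g^{[n]}$ is an isomorphism between the identity components of these Lie groups.
\end{corollary}

\begin{proof}
The Lie algebras have the same dimension by Proposition~\ref{prop:fields}. Since $(\exp v)^{[n]}=\exp(v^{[n]})$, the injective homomorphism $g\mapsto g^{[n]}$ is a local isomorphism at the identity, which gives the second assertion.
\end{proof}

\begin{remark}
The codimension of $\Delta$ is essential. For a curve it is $1$, and the conclusion can fail: $(\IP^1)^{[n]}\cong\IP^n$.
\end{remark}

\subsection{The case of K3 surfaces}\label{ss:K3}

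\begin{proposition}\label{prop:K3}
Assume that $\pi_1(S)$, $\Pic(S)$ and $H^0(S,T_S)$ are trivial. Then for every $n\geq 1$, the map $g\mapsto g^{[n]}$ is an isomorphism from $\Aut(S)$ onto $\Aut(S^{[n]})$.
\end{proposition}

\begin{proof}
The map is injective, and both groups are discrete by Corollary~\ref{cor:dimension}. It remains to show that any $f\in\Aut(S^{[n]})$ is natural.

\emph{Step 1: $f$ maps $S^{[n]}\setminus E$ into itself.} Otherwise $(f\circ q)^{-1}(E)$ is a non-empty hypersurface of $U$. By Remmert--Stein its closure $H$ is a hypersurface of $S^n$, hence the zero set of a section of a line bundle. On each slice this bundle is trivial and the section is constant. Thus $H$ contains every slice that it meets. Changing one coordinate at a time gives $H=S^n$, a contradiction.

\emph{Step 2: $f$ lifts to a product map.} The manifold $U$ is simply connected, since it is obtained from $S^n$ by removing finitely many closed submanifolds of real codimension $4$. By Step~1 there is therefore a map $F=(F_1,\ldots,F_n)\colon U\to U$ with $q\circ F=f\circ q$. It is a local biholomorphism, so each $F_i\colon U\to S$ is a submersion.

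The canonical bundle of $S$ is trivial. Choose a nowhere vanishing $2$-form $\omega$ on $S$ and put $\omega_j:=p_j^*\omega$. Contraction with $\omega$ identifies $T_S$ with $\Omega^1_S$, so $S$ has no non-zero $1$-form. Consider the decomposition
$$
\Omega^2_U=\bigoplus_j p_j^*\Omega^2_S\ \oplus\ \bigoplus_{j<k}p_j^*\Omega^1_S\otimes p_k^*\Omega^1_S .
$$
Any section of $p_j^*\Omega^1_S\otimes p_k^*\Omega^1_S$ over $U$ is zero, because it extends to $S^n$ by Hartogs' theorem and is a pair of $1$-forms on each slice along which $x_j$ varies. By Lemma~\ref{lem:sections}, every $2$-form on $U$ is thus a linear combination of the $\omega_j$ with constant coefficients.

Fix $i$ and write $F_i^*\omega=\sum_j c_j\omega_j$. This form is non-zero, and
$$
0=F_i^*(\omega\wedge\omega)=2\sum_{j<k}c_jc_k\,\omega_j\wedge\omega_k .
$$
The forms $\omega_j\wedge\omega_k$ with $j<k$ are linearly independent, so $F_i^*\omega=c_j\omega_j$ for a single index $j=\sigma(i)$. Taking the kernels of these two $2$-forms gives $\ker dF_i=\ker dp_{\sigma(i)}$. Now $p_{\sigma(i)}\colon U\to S$ is a surjective submersion whose fibres are connected, being complements of proper analytic subsets of $S^{n-1}$. Hence $F_i=g_i\circ p_{\sigma(i)}$ for a local biholomorphism $g_i\colon S\to S$. As $dF$ is invertible, $\sigma$ is a permutation. Precomposing $F$ with a permutation of the coordinates does not change the relation $q\circ F=f\circ q$, so we may assume that
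$$
F(x_1,\ldots,x_n)=\bigl(g_1(x_1),\ldots,g_n(x_n)\bigr).
$$

\emph{Step 3: the $g_i$ are one and the same automorphism.} Each $g_i$ is surjective, since its image is open and compact. For $i\neq j$, any two distinct points of $S$ are the $i$-th and $j$-th coordinates of some point of $U$. Since $F(U)\subset U$, it follows that
\begin{equation}\label{eq:collision}
g_i(x)=g_j(y)\ \Longrightarrow\ x=y\qquad(i\neq j).
\end{equation}
Given $x$, choose $y$ with $g_j(y)=g_i(x)$. Then $y=x$, so $g_j(x)=g_i(x)$. Thus all the $g_i$ are equal to one map $g$, which is injective by \eqref{eq:collision} and is therefore an automorphism. Finally $f\circ q=q\circ F=g^{[n]}\circ q$, so $f=g^{[n]}$.
\end{proof}

A K3 surface is simply connected, has trivial canonical bundle and carries no non-zero vector field. Its Picard group is trivial when it is \emph{generic}, that is, when its period lies outside the countably many hyperplanes orthogonal to non-zero integral classes \cite[Chapter~VIII]{BHPV}. This gives:

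\begin{corollary}
If $S$ is a generic K3 surface and $n\geq 1$, every automorphism of $S^{[n]}$ is equal to $g^{[n]}$ for a unique $g\in\Aut(S)$.
\end{corollary}

\begin{remark}
After Step~1, the hypothesis on $\Pic(S)$ serves only to trivialize the canonical bundle. Steps~2 and~3 therefore also prove the criterion of Boissi\`ere and Sarti \cite[Theorem~1]{BS} without the Torelli theorem: for an arbitrary K3 surface $S$, an automorphism of $S^{[n]}$ which preserves $E$ is natural.
\end{remark}

\end{document}
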